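\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Rf}{Ref}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Normalizers, reflexivity and synthesis: elementary proofs}
\author{Claude}
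\date{Autonomous unpublished manuscript}

\begin{abstract}
Katavolos and Todorov proved that the normalizers between two reflexive
algebras $\cA$ and $\cB$ form a union of reflexive linear spaces closed under
the product $RS^*T$. We obtain this from the polar decomposition: a normalizer
$T=V|T|$ lies in the space $V(\cA\cap\cA^*)$. The argument applies to all
ultraweakly closed unital algebras. We also give short proofs of the results
which complete their theorem: the description of such spaces by intertwining
relations, the criterion for one of them to consist of normalizers and, for masa
bimodules, the form of the support and spectral synthesis. Synthesis follows
from one norm estimate and an approximation by step functions, without
Arveson's theory.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The subject of this note is the linear structure of the set of normalizers of
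an operator algebra. Given unital algebras $\cA$ and $\cB$ acting on complex
Hilbert spaces $\cH_1$ and $\cH_2$, the sets of \emph{semi-normalizers} and
\emph{normalizers} of $\cB$ into $\cA$ are
\[
SN(\cB,\cA)=\{T: T^*\cB T\subseteq\cA\},\qquad
N(\cB,\cA)=SN(\cB,\cA)\cap SN(\cA,\cB)^*.
\]
A linear space $\cU$ of operators is \emph{normalizing}, or a ternary ring of
operators, if $\cU\cU^*\cU\subseteq\cU$.

Extending work of Coates \cite{coates} on nest algebras, Katavolos and Todorov
showed that, for reflexive $\cA$ and $\cB$, both sets are unions of reflexive
normalizing spaces, indexed by maps between the invariant subspace lattices
\cite[Theorem 5.2, Corollary 5.3]{kt}. This is the leading result of their
paper. It is announced together with four statements about the spaces that
occur. An ultraweakly closed normalizing space is reflexive, and is defined by
relations $TL=\chi(L)T$ \cite[Theorem 2.4]{kt}. The map $\chi$ determines
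whether it consists of normalizers \cite[Theorem 5.6, Corollary 5.8]{kt}. If it
is a bimodule over maximal abelian selfadjoint algebras (masas), its support has
the form $\{f(x)=g(y)\}$ \cite[Theorem 3.2]{kt}, and it satisfies spectral
synthesis \cite[Theorem 4.1, Proposition 4.2]{kt}. We prove all five statements
in full. The tools are the spectral theorem, the polar decomposition, and the
theorems of Hahn--Banach and Lusin.

For the leading result, Theorem \ref{polar} writes down a reflexive normalizing
space through a given operator. It uses no lattice maps, treats normalizers and
semi-normalizers together, and does not need the algebras to be reflexive. Its
ingredients are familiar. Polar decompositions in ternary rings appear in
\cite{harris} and \cite[Proposition 2.6]{kt}, and modules generated by
normalizers appear in \cite[Proposition 5.10]{kt} and \cite[Section 6]{ep}.
Taking the polar decomposition first removes the need to pass to a closure, and
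makes reflexivity evident. The version indexed by lattice maps already has a
short proof in \cite{kt}. For that version we keep the same map and only shorten
the verification.

The largest saving is in spectral synthesis. The proof in \cite{kt} rests on the
existence of minimal masa bimodules and on Arveson's theorem that the minimal
algebra of a commutative lattice contains the diagonal \cite{arv,dav}. Todorov's
extension to maps of finite width \cite{tod} takes this result as an input.
Shulman and Turowska \cite{st} avoid Arveson's pseudo-integral operators. They
describe the convex hull of a bilattice, construct the minimal bimodule by slice
maps, and use measurable sections to prove an inverse image theorem. None of
these steps is needed in Section 4. Lemma \ref{local} is a variant of an
estimate in the proof of \cite[Theorem 3.2]{st}, whose idea is there credited to
Arveson. The direct passage from this estimate to synthesis appears to be new.

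For supports, the proof in \cite{kt} uses a lattice isomorphism theorem and
point realizations of homomorphisms between $L^\infty$ spaces. We replace these
by a formula for $f$ and $g$. For the reflexivity of normalizing spaces, we
apply von Neumann's ampliation argument directly, whereas \cite{kt} applies the
bicommutant theorem to an algebra of $2\times2$ matrices. Here the gain is only
that the proof is self-contained.

\bigskip

We use the language of Erdos \cite{erdos}. Projections are identified with their
ranges. For a set $\cX$ of operators, $\cX(L)=\{Tx:T\in\cX,\ x\in L\}$, and
square brackets denote closed linear span. The lattice of invariant projections
of $\cX$ is $\Lat\cX$. An algebra $\cA$ is \textbf{reflexive} if it contains
every operator leaving each member of $\Lat\cA$ invariant. A linear space $\cW$
of operators from $\cH_1$ to $\cH_2$ is \textbf{reflexive} if it equals
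\[
\Rf\cW=\{T:Tx\in[\cW x]\text{ for all }x\in\cH_1\}.
\]

A \textbf{subspace map} $\varphi$ sends projections on $\cH_1$ to projections on
$\cH_2$ and preserves $0$ and arbitrary joins. For each $P$ there is then a
largest projection $\wh P\geq P$ with $\varphi(\wh P)=\varphi(P)$. Let
$\cS_{1\varphi}$ be the set of all $\wh P$ and $\cS_{2\varphi}$ the set of all
$\varphi(P)$. Put
\begin{align*}
\Op\varphi&=\{T:T(P)\subseteq\varphi(P)\text{ for all }P\},\\
\Delta(\varphi)&=\{T:TL=\varphi(L)T\text{ for all }L\in\cS_{1\varphi}\}.
\end{align*}
The second space is written $\Op\varphi\cap\Op\varphi^\perp$ in \cite{kt}. We
call $\varphi$ an \textbf{ortho-map} if $\varphi(L)\perp\varphi(L^\perp)$ for
all $L\in\cS_{1\varphi}$.

The map $\varphi=\Map\cW$ of a linear space is given by $\varphi(P)=[\cW(P)]$.
It satisfies $\Op\varphi=\Rf\cW$ and $\wh P=\{x:\cW x\subseteq\varphi(P)\}$.
Consequently, for any set $\cX$ of operators,
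\begin{equation}\label{module}
\cW\cX\subseteq\cW\ \Rightarrow\ \cS_{1\varphi}\subseteq\Lat\cX,
\qquad
\cX\cW\subseteq\cW\ \Rightarrow\ \cS_{2\varphi}\subseteq\Lat\cX .
\end{equation}

We write $\wt T=T\otimes I$ for the ampliation of $T$ by $\ell^2$, and
$J_ux=x\otimes u$ for $u\in\ell^2$. Every ultraweakly continuous functional has
the form $T\mapsto\langle\wt T\xi,\zeta\rangle$. By the Hahn--Banach theorem,
$T$ is therefore in the ultraweak closure of $\cW$ provided that
\begin{equation}\label{hb}
\wt T\xi\in[\wt\cW\xi]\quad\text{for all }\xi\in\cH_1\otimes\ell^2 .
\end{equation}

Say that $T$ \emph{intertwines} the pair $(A,B)$ if $TA=BT$. For selfadjoint $A$
and $B$, this holds exactly when $T$ intertwines their spectral projections for
every Borel set.

\begin{lemma}\label{basic}
\textbf{(a)} For projections $L$ and $M$, we have $TL=MT$ if and only if
$T(L)\subseteq M$ and $T^*(M)\subseteq L$.

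\textbf{(b)} The operators intertwining a given family of pairs of projections
form a reflexive normalizing space.

\textbf{(c)} $\Delta(\varphi)\subseteq\Op\varphi$, with equality if $\varphi$ is
an ortho-map.
\end{lemma}

\begin{proof}
(a) The two inclusions say that $TL=MTL$ and $MT=MTL$. Note that the second
inclusion can also be written $T(L^\perp)\subseteq M^\perp$.

(b) The conditions $T(L)\subseteq M$ and $T(L^\perp)\subseteq M^\perp$ pass to
the reflexive hull. If $R,S,T$ intertwine $(L,M)$, then
$RS^*TL=RS^*MT=RLS^*T=MRS^*T$.

(c) If $T\in\Delta(\varphi)$, then $T(P)\subseteq T(\wh P)\subseteq\varphi(P)$.
If $\varphi$ is an ortho-map, $T\in\Op\varphi$ and $L\in\cS_{1\varphi}$, then
$T(L)\subseteq\varphi(L)$ and
$T(L^\perp)\subseteq\varphi(L^\perp)\subseteq\varphi(L)^\perp$.
\end{proof}

\section{Normalizing spaces and reflexivity}

By Lemma \ref{basic}, every space $\Delta(\varphi)$ is reflexive and
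normalizing. Up to ultraweak closure there are no other normalizing spaces.

\begin{theorem}\label{reflexive}
Let $\cU$ be a normalizing space and $\chi=\Map\cU$. Then $\chi$ is an
ortho-map, and the ultraweak and weak operator closures of $\cU$ both equal
$\Rf\cU=\Delta(\chi)$.
\end{theorem}

\begin{proof}
By \eqref{module}, each $L\in\cS_{1\chi}$ is invariant under $\cU^*\cU$, which
says that $\chi(L)\perp\chi(L^\perp)$. Hence $\Rf\cU=\Op\chi=\Delta(\chi)$. This
space is weakly closed, so it remains to verify \eqref{hb} for $T\in\Rf\cU$.

Given $\xi$, let $P=[\mathbb C\xi+\wt\cU^*\wt\cU\xi]$ and $Q=[\wt\cU\xi]$. Then
$\wt\cU(P)\subseteq Q$ and $\wt\cU^*(Q)\subseteq P$, so $\wt SP=Q\wt S$ for all
$S\in\cU$. Thus, for each $u\in\ell^2$, every $S\in\cU$ intertwines the
selfadjoint operators $J_u^*PJ_u$ and $J_u^*QJ_u$. So does $T$, by Lemma
\ref{basic}(b) applied to their spectral projections. This means that
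$J_u^*(\wt TP-Q\wt T)J_u=0$ for all $u$. Polarization in $u$ gives
$\wt TP=Q\wt T$, and so $\wt T\xi=\wt TP\xi\in Q$.
\end{proof}

\section{Supports of normalizing masa bimodules}

In Sections 3 and 4 the Hilbert spaces are separable, as in \cite{kt}. We may
then take $\cH_1=L^2(X,\mu)$ and $\cH_2=L^2(Y,\nu)$ for standard Borel
probability spaces, with the multiplication algebras $\cD_1$ and $\cD_2$ as the
masas. Multiplication by $h$ is denoted by $M_h$, and the projections given by
Borel sets $\alpha\subseteq X$ and $\beta\subseteq Y$ by $E(\alpha)$ and
$F(\beta)$. A \textbf{masa bimodule} is a linear space $\cW$ with
$\cD_2\cW\cD_1\subseteq\cW$. A projection invariant under a masa belongs to it,
so by \eqref{module} the map $\varphi$ of such a space satisfies
$\cS_{i\varphi}\subseteq\cD_i$ for $i=1,2$.

An operator $T$ is \textbf{supported} by $\kappa\subseteq X\times Y$ if
$F(\beta)TE(\alpha)=0$ for each Borel rectangle $\alpha\times\beta$ missing
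$\kappa$. A set $\kappa$ whose complement is a countable union of Borel
rectangles is the \textbf{$\omega$-support} of $\cW$ if the equality
$F(\beta)\cW E(\alpha)=0$ holds exactly when $\alpha\times\beta$ misses $\kappa$
after null sets are removed from $\alpha$ and $\beta$ (see \cite{eks,st}).

\begin{theorem}\label{support}
For Borel functions $f:X\to[0,1]$ and $g:Y\to[0,1]$, the operators supported by
$\kappa=\{(x,y):f(x)=g(y)\}$ form an ultraweakly closed normalizing masa
bimodule. Every ultraweakly closed normalizing masa bimodule $\cU$ arises in
this way, from a set $\kappa$ which is its $\omega$-support.
\end{theorem}

\begin{proof}
We first show that $T$ is supported by $\kappa$ if and only if $TM_f=M_gT$, that
is,
\begin{equation}\label{spec}
TE(f^{-1}(\sigma))=F(g^{-1}(\sigma))T\quad\text{for all Borel sets }\sigma .
\end{equation}
The rectangles $f^{-1}(\sigma)\times g^{-1}(\sigma^c)$ and
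$f^{-1}(\sigma^c)\times g^{-1}(\sigma)$ miss $\kappa$, so \eqref{spec} is
necessary. Conversely, assume \eqref{spec} and let $\alpha\times\beta$ miss
$\kappa$. Give $X$ a Polish topology inducing its Borel structure. By Lusin's
theorem, almost all of $\alpha$ is a countable union of compact subsets on which
$f$ is continuous. The union $\sigma$ of their images is a Borel subset of
$f(\alpha)$, and hence is disjoint from $g(\beta)$. Therefore
$F(\beta)TE(\alpha)=F(\beta)F(g^{-1}(\sigma))TE(\alpha)=0$. The first assertion
now follows from Lemma \ref{basic}(b).

Given $\cU$, write $\cU=\Delta(\chi)$ as in Theorem \ref{reflexive}. Choose a
strongly dense sequence $(E(\alpha_n),F(\beta_n))_{n\ge1}$ in the set of pairs
$(L,\chi(L))$, $L\in\cS_{1\chi}$, and put
\[
f=\sum_n3^{-n}1_{\alpha_n},\qquad g=\sum_n3^{-n}1_{\beta_n}.
\]
A sum $\sum_k3^{-k}c_k$ with $c_k\in\{0,1\}$ determines its digits. So
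$\kappa^c$ is the union of the rectangles $\alpha_n\times\beta_n^c$ and
$\alpha_n^c\times\beta_n$. An operator supported by $\kappa$ thus intertwines
every pair $(E(\alpha_n),F(\beta_n))$, and lies in $\cU$ by density. Conversely,
each $T\in\cU$ satisfies $TM_f=M_gT$, and so is supported by $\kappa$.

Finally, suppose that $F(\beta)\cU E(\alpha)=0$. Then $L=\wh{E(\alpha)}$
satisfies $L\geq E(\alpha)$ and $\chi(L)\perp F(\beta)$. Choose indices $n_k$
such that $1_{\alpha_{n_k}}\to L1$ and $1_{\beta_{n_k}}\to\chi(L)1$ in $L^2$ and
almost everywhere. For almost every $x\in\alpha$ we have $x\in\alpha_{n_k}$
eventually, and for almost every $y\in\beta$ we have $y\notin\beta_{n_k}$
eventually. No such pair $(x,y)$ is in $\kappa$.
\end{proof}

\noindent\textbf{Remark.} The formula for $f$ and $g$ is von Neumann's device
for generating an abelian algebra by a single operator. Dense sequences of
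projections are used to describe these bimodules in \cite[Section 3]{et}. In
\cite{kt} the idea of the theorem is attributed to Shulman, and a constructive
proof by way of nests is mentioned.

\section{Masa bimodules and synthesis}

Let $\cW$ be any masa bimodule and $\varphi=\Map\cW$. Fix
$\xi\in\cH_1\otimes\ell^2$, regarded as a square integrable Borel function
$\xi:X\to\ell^2$, and put $Q=[\wt\cW\xi]$. This projection is invariant under
$\wt\cD_2$, and hence commutes with it.

\begin{lemma}\label{local}
Let $u\in\ell^2$ and suppose that $\|\xi(x)-u\|\leq\delta$ for all $x$ in a
Borel set $\alpha$. Then
\[
\|Q^\perp(k\otimes u)\|\leq\delta\|k\|\quad\text{for all }k\in\varphi(E(\alpha)).
\]
\end{lemma}

\begin{proof}
The operator $D=(J_u^*Q^\perp J_u)^{1/2}$ commutes with $\cD_2$, so it belongs
to $\cD_2$. It satisfies $\|Dk\|=\|Q^\perp(k\otimes u)\|$. Let
$S\in\cW E(\alpha)$. For bounded $h\in\cH_1$ we have $SM_h\in\cW$, hence
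$\wt S(h\xi)\in Q$ and
\[
\|DSh\|=\big\|Q^\perp\wt S\big(1_\alpha h\,(u-\xi)\big)\big\|
\leq\delta\|S\|\,\|h\|_2 .
\]
Thus $\|DS\|\leq\delta\|S\|$ for all $S\in\cW E(\alpha)$.

Let $t>\delta$ and let $G\in\cD_2$ be the spectral projection of $D$ for
$[t,\infty)$. Since $GS$ is again in $\cW E(\alpha)$,
\[
t\|GS\|\leq\|DGS\|\leq\delta\|GS\|,
\]
so $GS=0$. Hence $\varphi(E(\alpha))$ lies in the spectral subspace of $D$ for
$[0,\delta]$.
\end{proof}

\begin{theorem}\label{diagonal}
The ultraweak closure of a masa bimodule $\cW$ contains $\Delta(\Map\cW)$.
\end{theorem}

\begin{proof}
Let $T\in\Delta(\varphi)$ with $\|T\|\leq1$. By \eqref{hb}, it suffices to show
that $\wt T\xi\in Q$.

\smallskip
\noindent\emph{Claim. Let $\delta>0$ and let $\alpha$ be a nonempty Borel set on
which $\xi$ is bounded. There is $\eta\in\cH_1\otimes\ell^2$ which vanishes off
$\alpha$, takes values in $\xi(\alpha)$ on $\alpha$, and satisfies
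$\dist(\wt T\eta,Q)\leq\delta$.}
\smallskip

Take a dense sequence $(u_j)$ in $\xi(\alpha)$. The sets
$\alpha_j=\{x\in\alpha:\|\xi(x)-u_j\|\leq\delta\}$ cover $\alpha$. The operator
$T$ intertwines $L_j=\wh{E(\alpha_j)}\in\cD_1$ and
$F_j=\varphi(E(\alpha_j))\in\cD_2$. Hence it also intertwines
\[
L_j'=L_j\prod_{i<j}L_i^\perp\quad\text{and}\quad F_j'=F_j\prod_{i<j}F_i^\perp .
\]
Since $L_j\geq E(\alpha_j)$, the functions $h_j=L_j'1_\alpha$ are the indicators
of a partition of $\alpha$, up to null sets. Put $\eta=\sum_jh_j\otimes u_j$. We
have $Th_j\in F_j'\subseteq\varphi(E(\alpha_j))$. The projections $\wt F_j'$ are
mutually orthogonal and commute with $Q$, so the vectors
$Q^\perp(Th_j\otimes u_j)$ are mutually orthogonal. By Lemma \ref{local},
\[
\|Q^\perp\wt T\eta\|^2=\sum_j\|Q^\perp(Th_j\otimes u_j)\|^2
\leq\delta^2\sum_j\|h_j\|^2\leq\delta^2 .
\]
This proves the claim.

Now let $\varepsilon>0$. As $\ell^2$ is separable, $X$ has a countable Borel
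partition into nonempty sets $X_i$ such that each $\xi(X_i)$ has diameter at
most $\varepsilon$. Choose $n\geq1$ so that the part of $\xi$ outside
$X_1\cup\dots\cup X_n$ has norm at most $\varepsilon$. Apply the claim to
$X_1,\dots,X_n$ with $\delta=\varepsilon/n$, and let $\eta$ be the sum of the
resulting functions. Then $\|\xi-\eta\|\leq2\varepsilon$ and
$\dist(\wt T\eta,Q)\leq\varepsilon$. Hence $\dist(\wt T\xi,Q)\leq3\varepsilon$.
\end{proof}

\begin{corollary}\label{synthesis}
If $\cW$ is an ultraweakly closed masa bimodule whose map $\varphi$ is an
ortho-map, then $\cW=\Op\varphi$, and $\cW$ is normalizing. In particular, an
ultraweakly closed normalizing masa bimodule $\cU$ satisfies spectral synthesis:
it is the only ultraweakly closed masa bimodule with reflexive hull $\cU$.
\end{corollary}

\begin{proof}
By Lemma \ref{basic}(c) and Theorem \ref{diagonal},
$\cW\subseteq\Op\varphi=\Delta(\varphi)\subseteq\cW$. If $\Rf\cW=\cU$, then
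$\Map\cW=\Map\cU$, which is an ortho-map by Theorem \ref{reflexive}.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{diagonal} is \cite[Proposition 4.2]{kt},
stated without the minimal bimodule. If $\cW$ is an ultraweakly closed algebra
containing a masa, it says that $(\Lat\cW)'\subseteq\cW$. So the theorem of
Arveson used in \cite{kt} is obtained here as a special case.

\section{Normalizers of operator algebras}

The Hilbert spaces are again arbitrary. Let $\cA$ and $\cB$ be ultraweakly
closed unital algebras, and write $\cA_d=\cA\cap\cA^*$ and
$\cB_d=\cB\cap\cB^*$. The space $\cA_d$ is reflexive. For reflexive $\cA$ this
is immediate from Lemma \ref{basic}, since then $\cA_d=(\Lat\cA)'$. In general
it follows from Theorem \ref{reflexive}.

\begin{theorem}\label{polar}
Let $\cN$ be either $SN(\cB,\cA)$ or $N(\cB,\cA)$, and let $T=V|T|$ be the polar
decomposition of an element of $\cN$. Then $V\cA_d$ is a reflexive normalizing
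space and $T\in V\cA_d\subseteq\cN$. In particular, $\cN$ is a union of
reflexive normalizing spaces.
\end{theorem}

\begin{proof}
From the definitions, $\cN\cA_d\subseteq\cN$, and $\cN$ is closed under bounded
$*$-strong limits. Since $T^*T\in\cA_d$, we have $|T|\in\cA_d$. So the
contractions $T(|T|+\frac1n)^{-1}$ belong to $\cN$, and they converge
$*$-strongly to $V$. Hence $V\in\cN$ and $T\in V\cA_d\subseteq\cN$.

As $V^*V\in\cA_d$, the space $V\cA_d$ is normalizing. If $S\in\Rf(V\cA_d)$, then
$S=VV^*S$ and $V^*S\in\Rf\cA_d=\cA_d$, so $S\in V\cA_d$.
\end{proof}

From now on $\cA$ and $\cB$ are reflexive. Let $\cM(\cA,\cB)$ be the set of
subspace maps $\varphi$ with $\cS_{1\varphi}\subseteq\Lat\cA$ and
$\cS_{2\varphi}\subseteq\Lat\cB$. For $\varphi\in\cM(\cA,\cB)$ and
$\psi\in\cM(\cB,\cA)$ put
\begin{align*}
\cU_\varphi&=\{T:TL=\varphi(L)T\text{ for all }L\in\Lat\cA\},\\
\cV_\psi&=\{S:SM=\psi(M)S\text{ for all }M\in\Lat\cB\}.
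\end{align*}
By Lemma \ref{basic}(b), the spaces $\cU_\varphi$ and
$\cU_\varphi\cap\cV_\psi^*$ are reflexive and normalizing. They are
$(\cB_d,\cA_d)$-bimodules, since each diagonal commutes with the corresponding
lattice.

\begin{theorem}\label{union}
A set $\cX$ of operators satisfies $\cX^*\cB\cX\subseteq\cA$ if and only if
$\cX\subseteq\cU_\varphi$ for some $\varphi\in\cM(\cA,\cB)$. Consequently
\[
SN(\cB,\cA)=\bigcup_\varphi\cU_\varphi,\qquad
N(\cB,\cA)=\bigcup_{\varphi,\psi}\,(\cU_\varphi\cap\cV_\psi^*).
\]
\end{theorem}

\begin{proof}
Let $L\in\Lat\cA$. If $\cX\subseteq\cU_\varphi$, then $\cX$ maps $L$ into the
$\cB$-invariant subspace $\varphi(L)$, which $\cX^*$ maps back into $L$. So
$\cX^*\cB\cX\subseteq\cA$.

Conversely, let $\varphi$ be the map of the linear span of $\cB\cX\cA$. It lies
in $\cM(\cA,\cB)$ by \eqref{module}. The subspace $\varphi(L)=[\cB\cX(L)]$
contains $\cX(L)$ and is mapped into $L$ by $\cX^*$. So
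$\cX\subseteq\cU_\varphi$ by Lemma \ref{basic}(a).

Taking $\cX=\{T\}$ gives the first formula. Applying that formula to $T$ and to
$T^*$ gives the second.
\end{proof}

By polarization, a \emph{linear} space $\cU\subseteq SN(\cB,\cA)$ satisfies
$\cU^*\cB\cU\subseteq\cA$, and so lies in a single $\cU_\varphi$.

\medskip

We next decide when a given normalizing space $\cU$ consists of normalizers. Put
$\chi=\Map\cU$, $\chi^*=\Map\cU^*$, $K_1=\chi^*(I)$ and $K_2=\chi(I)$. Let
$\cA_o$ and $\cB_o$ be the compressions of $\cA$ to $K_1$ and of $\cB$ to $K_2$.
Thus $\Lat\cA_o$ consists of the subspaces $L\subseteq K_1$ with
$K_1\cA(L)\subseteq L$. We need the standard fact that
\begin{equation}\label{unit}
K_1x\in[\cU^*\cU x],\qquad K_2y\in[\cU\cU^*y]\qquad(x\in\cH_1,\ y\in\cH_2).
\end{equation}
Indeed, $Z=[\cU^*\cU x]\subseteq K_1$ is invariant under the selfadjoint set
$\cU^*\cU$. So $T^*TZ^\perp x=Z^\perp T^*Tx=0$ for all $T\in\cU$. Hence
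$K_1Z^\perp x=0$ and $K_1x=Zx$. The second relation is symmetric.

\begin{theorem}\label{criterion}
Let $\cU$ be a normalizing space, and consider the condition
\[
(*)\qquad \chi(L)\perp\chi(L^\perp)\quad\text{for all }L\in\Lat\cA .
\]
The following are equivalent:

\textbf{(i)} $\cU\subseteq SN(\cB,\cA)$.

\textbf{(ii)} $(*)$ holds and $\chi(\Lat\cA_o)\subseteq\Lat\cB_o$.

\textbf{(iii)} $(*)$ holds and, for each $L\in\Lat\cA$, there is a projection
$R\leq K_2^\perp$ with $[\cB(\chi(L))]=\chi(L)\oplus R$.

\noindent Moreover, $\cU\subseteq N(\cB,\cA)$ if and only if $(*)$ holds, its
analogue for $\chi^*$ and $\Lat\cB$ holds, and $\chi(\Lat\cA_o)=\Lat\cB_o$.
\end{theorem}

\begin{proof}
Condition $(*)$ says that $\cU^*\cU(L)\subseteq L$ for all $L\in\Lat\cA$, that
is, $\cU^*\cU\subseteq\cA$.

(i)$\Rightarrow$(ii) We have $\cU^*\cB\cU\subseteq\cA$, which gives $(*)$. If
$L\in\Lat\cA_o$, then $\cU^*\cB\cU(L)\subseteq K_1\cA(L)\subseteq L$. By
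\eqref{unit},
\[
K_2\cB\cU(L)\subseteq[\cU\cU^*\cB\cU(L)]\subseteq\chi(L),
\]
so $\chi(L)\in\Lat\cB_o$.

(ii)$\Rightarrow$(iii) Let $L\in\Lat\cA$. By $(*)$ and \eqref{unit}, $K_1$
leaves $L$ invariant. So $K_1L\in\Lat\cA_o$, and
$\chi(L)=\chi(K_1L)\in\Lat\cB_o$. Thus $K_2$ maps $[\cB(\chi(L))]$ onto its
subspace $\chi(L)$, which gives the decomposition.

(iii)$\Rightarrow$(i) Since $\cU^*$ annihilates $K_2^\perp$, we have
$\cU^*\cB\cU(L)\subseteq\cU^*(\chi(L))\subseteq L$ for all $L\in\Lat\cA$.

For the last statement, apply the equivalence of (i) and (ii) to $\cU$ and to
$\cU^*$. Under $(*)$, relation \eqref{unit} gives
$\chi^*\chi(L)=[\cU^*\cU(L)]=L$ for $L\in\Lat\cA_o$. Under its analogue,
$\chi\chi^*(M)=M$ for $M\in\Lat\cB_o$. The two inclusions
$\chi(\Lat\cA_o)\subseteq\Lat\cB_o$ and $\chi^*(\Lat\cB_o)\subseteq\Lat\cA_o$
are then together equivalent to $\chi(\Lat\cA_o)=\Lat\cB_o$.
\end{proof}

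We end with sums of normalizers. For commutative lattices the next result is
\cite[Proposition 5.14]{kt}, which is proved there by comparing the supports of
uncountably many operators. Distributivity is all that is required.

\begin{proposition}
Suppose that $\Lat\cB$ is distributive. If $T_1$, $T_2$ and $T_1+T_2$ belong to
$SN(\cB,\cA)$, then $T_1$ and $T_2$ lie in a common space $\cU_\varphi$. If
$\Lat\cA$ is also distributive and the three operators belong to $N(\cB,\cA)$,
then they lie in a common space $\cU_\varphi\cap\cV_\psi^*$.
\end{proposition}

\begin{proof}
Put $T_3=T_1+T_2$. Fix $L\in\Lat\cA$ and let $P_i=[\cB T_i(L)]\in\Lat\cB$, so
that $T_i^*(P_i)\subseteq L$. Since $P_1\leq P_2\vee P_3$, distributivity gives
\[
P_1=(P_1\wedge P_2)\vee(P_1\wedge P_3).
\]
The operator $T_2^*=T_3^*-T_1^*$ maps both terms into $L$. Hence
$T_2^*\cB T_1\subseteq\cA$, and by symmetry $T_1^*\cB T_2\subseteq\cA$. Now
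apply Theorem \ref{union} to $\{T_1,T_2\}$. For normalizers, repeat the argument
with the adjoints.
\end{proof}

\end{document}
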